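\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\let\gdom=\triangleright
\let\gedom=\trianglerighteq
\newcommand{\Sch}{\mathcal S}
\newcommand{\Hec}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\leg}{leg}

\begin{document}
\title{Blocks of the $q$-Schur algebras of type A with an arbitrary set of weights}
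\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blocks of the endomorphism algebra of any direct sum of permutation modules for an Iwahori--Hecke algebra of type $A$, over any field. This removes the cosaturation hypothesis from a theorem of Mathas and Soriano, corrects that theorem, and gives the blocks of the baby Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the block decomposition of the endomorphism algebra of a direct sum of permutation modules for the Iwahori--Hecke algebra of a symmetric group. Mathas and Soriano~\cite{MS} treated the sums which are indexed by a cosaturated set of partitions, and they left open the case of a single permutation module. We give a combinatorial classification of the blocks for every set of partitions, every field and every parameter.

Without cosaturation these algebras need not be quasi-hereditary, and the Jantzen coefficients used in~\cite{MS} no longer determine the blocks. Two ideas take their place. The first is that blocks are determined in codimension one, which reduces the problem to complex roots of unity. The second is an induction, based on the Steinberg tensor product theorem, which removes columns from a partition. It shows that, apart from certain singletons, every block contains a partition which has a prescribed shape below its second row. The classification then becomes a calculation with two rows.

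To state the result we need some notation. Let $\Lambda_r$ be the set of partitions of~$r$, ordered by dominance~$\gedom$, and let $\ell(\lambda)$ be the number of non-zero parts of~$\lambda$. The Kostka number $K_{\lambda\eta}$ counts the semistandard $\lambda$-tableaux of type~$\eta$; it is zero unless $\eta$ is a composition of~$|\lambda|$.

Fix a field $k$ of characteristic $p\ge0$ and $0\ne q\in k$. Let $M(\mu)$, for $\mu\in\Lambda_r$, be the permutation modules of the Iwahori--Hecke algebra $\Hec_{k,q}(r)$. For \emph{any} non-empty subset $\Lambda$ of $\Lambda_r$ set
$$\Sch_{k,q}(\Lambda)=\End_{\Hec_{k,q}(r)}\Big(\bigoplus_{\mu\in\Lambda}M(\mu)\Big).$$
This algebra is cellular. It has a cell module $\Delta^\lambda(\Lambda)$ for each $\lambda$ in
$$\overline\Lambda=\{\lambda\in\Lambda_r\mid\lambda\gedom\mu\text{ for some }\mu\in\Lambda\}.$$
Each cell module lies in a single block, so we regard the blocks as subsets of~$\overline\Lambda$. The set $\Lambda$ is \textbf{cosaturated} if $\Lambda=\overline\Lambda$.

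Let $e\ge2$ be minimal such that $1+q+\dots+q^{e-1}=0$. Set $\PP=\{e,ep,ep^2,\dots\}$ if $p>0$ and $\PP=\{e\}$ if $p=0$. If there is no such $e$ then set $\PP=\emptyset$.

Now fix $s\ge2$ and $\mu\in\Lambda_r$, and suppose that $\lambda\gedom\mu$ has $s$-core~$\kappa$. We say that $\lambda$ is \textbf{$s$-horizontal} if $\lambda=\kappa+s\chi$ for a partition $\chi$ such that $\kappa_i-\kappa_{i+1}=s-1$ for $1\le i<\ell(\chi)$. It is \textbf{$(s,\mu)$-isolated} if, in addition,
\begin{equation}\label{isolated}
K_{\lambda\mu}=\sum_\eta K_{\chi\eta}K_{\kappa,\mu-s\eta},
\end{equation}
where $\eta$ runs over the compositions of $|\chi|$. A partition $\nu\gedom\mu$ is \textbf{tight} if
$$\sum_{i\ge1}\Big\lfloor\frac{\max(\mu_i-\nu_2,0)}s\Big\rfloor=\Big\lfloor\frac{\nu_1-\nu_2}s\Big\rfloor .$$
A \textbf{cut} for $\kappa$ is a tight partition $\nu$ with $s$-core $\kappa$ such that $\nu_i=\kappa_i$ for all $i\ge3$. Let $\cut_{s,\mu}(\lambda)$ be the number of cuts $\nu$ for $\kappa$ with $\nu_2<\lambda_2$.

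Finally, write $\lambda\sim_{s,\mu}\rho$ if either $\lambda=\rho$, or both partitions dominate $\mu$ and
\begin{enumerate}
\item $\lambda$ and $\rho$ have the same $s$-core;
\item neither $\lambda$ nor $\rho$ is $(s,\mu)$-isolated; and
\item $\cut_{s,\mu}(\lambda)=\cut_{s,\mu}(\rho)$.
\end{enumerate}
This is an equivalence relation, and it is trivial when $s>r$.

\begin{MainTheorem}
Let $\Lambda$ be any non-empty set of partitions of $r$. Then the blocks of $\Sch_{k,q}(\Lambda)$ are the classes of the equivalence relation on $\overline\Lambda$ generated by the relations $\sim_{s,\mu}$, for $s\in\PP$ and $\mu\in\Lambda$.
\end{MainTheorem}

The case $\Lambda=\Lambda_r$ is due to James and Mathas~\cite{JM}, and the case of partitions with at most $n$ parts is due to Donkin~\cite{D:blocks} and Cox~\cite{Cox}. For a cosaturated set our answer reduces to a single invariant (Corollary~\ref{cosaturated}). It does not always agree with the Main Theorem of~\cite{MS}: Example~\ref{counter} shows that the statement given there fails for some cosaturated sets.

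Taking $\Lambda=\{\mu\}$ gives the blocks of the \emph{baby Hecke algebra} $\Hec_\mu=\End_{\Hec_{k,q}(r)}(M(\mu))$, which is the problem that motivated~\cite{MS}. If $p=0$ they are exactly the $\sim_{e,\mu}$ classes. When $\mu$ has two parts $\Hec_\mu$ is commutative and, for $q=1$, its primitive idempotents were constructed in~\cite{DEH} for $p=2$ and in~\cite{Kochhar} for $p=3$. The cell structure for general $\Lambda$ is studied in~\cite{D:cell}, but we know of no earlier description of the blocks.

\section{Specialisation and blocks}

In this section we reduce the Main Theorem to the case where $k=\C$ and $\Lambda$ has one element.

\subsection{Cell modules}
Let $\Delta^\lambda$ and $L^\lambda$ be the Weyl modules and simple modules of $\Sch_{k,q}(\Lambda_r)$, and set $d_{\lambda\sigma}=[\Delta^\lambda:L^\sigma]$. If $\varphi_\mu$ is the identity map on $M(\mu)$ then $X\varphi_\mu$ is the $\mu$-weight space of the module~$X$, and $\dim\Delta^\lambda\varphi_\mu=K_{\lambda\mu}$.

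\begin{Definition}
A partition $\sigma$ is \textbf{$\mu$-visible} if $L^\sigma\varphi_\mu\ne0$. Let $\approx_\mu$ be the equivalence relation on $\{\lambda\mid\lambda\gedom\mu\}$ generated by the pairs $(\lambda,\sigma)$ such that $\sigma$ is $\mu$-visible and $d_{\lambda\sigma}\ne0$.
\end{Definition}

\begin{Lemma}\label{linkage}
The blocks of $\Sch_{k,q}(\Lambda)$ are the classes of the equivalence relation generated by the relations $\approx_\mu$, for $\mu\in\Lambda$.
\end{Lemma}

\begin{proof}
Let $\varphi=\sum_{\mu\in\Lambda}\varphi_\mu$, so that $\Sch_{k,q}(\Lambda)=\varphi\Sch_{k,q}(\Lambda_r)\varphi$. The semistandard basis \cite[Chapter~4]{M} restricts to a cellular basis of this algebra, over any base ring, with cell modules $\Delta^\lambda(\Lambda)=\Delta^\lambda\varphi$. The simple modules are the non-zero $L^\sigma\varphi$ and the decomposition numbers are the corresponding $d_{\lambda\sigma}$. The blocks of a cellular algebra are the classes of cell modules linked by common composition factors \cite[(3.9.8)]{GL}.
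\end{proof}

\subsection{Reduction to characteristic zero}
The next result is an instance of a known principle; see Chlouveraki~\cite{Ch} and Thiel~\cite{Thiel}. We include the short proof.

\begin{Proposition}\label{reduction}
A subset $C$ of $\overline\Lambda$ is a union of blocks of $\Sch_{k,q}(\Lambda)$ if and only if, for every $s\in\PP$, it is a union of blocks of $\Sch_{\C,q_s}(\Lambda)$, where $q_s$ is a primitive $s$th root of unity.
\end{Proposition}

\begin{proof}
Let $Z=\mathbb Z[t,t^{-1}]$. The algebra $A=\Sch_{Z,t}(\Lambda)$ is free over $Z$ and is split semisimple over $\mathbb Q(t)$. Let $f_C$ be the sum of the primitive central idempotents of $A\otimes\mathbb Q(t)$ indexed by~$C$. Let $\mathfrak m$ be a prime ideal of $Z$ and set $R=Z_{\mathfrak m}$. We claim that $C$ is a union of blocks over the residue field of $R$ if and only if $f_C\in A\otimes R$.

If $f_C\in A\otimes R$ then its reduction is a central idempotent which picks out the cell modules indexed by~$C$. Conversely, such an idempotent lifts to a central idempotent over the completion $\widehat R$, which is a domain. The action on the cell modules shows that this lift is $f_C$. So the coordinates of $f_C$ lie in $\widehat R\cap\mathbb Q(t)=R$, proving the claim.

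Take $\mathfrak m$ to be the kernel of the map $Z\to k$ given by $t\mapsto q$. As $Z$ is normal, $R$ is the intersection of the rings $Z_{\mathfrak p}$ for the height one primes $\mathfrak p\subseteq\mathfrak m$. Over the residue field of $\mathfrak p$ the Hecke algebra is semisimple, so that $\mathfrak p$ imposes no condition on $C$, unless $\mathfrak p$ is generated by a cyclotomic polynomial $\Phi_s$ with $s\ge2$. Moreover, such a $\Phi_s$ lies in $\mathfrak m$ if and only if $s\in\PP$. The result follows, because extending the field does not change the blocks of a cellular algebra.
\end{proof}

\section{Combinatorics and linkage in characteristic zero}

From now on, unless stated otherwise, $k=\C$ and $q$ is a primitive $e$th root of unity, where $e\ge2$. Our aim is to show that $\approx_\mu$ and $\sim_{e,\mu}$ coincide. We usually omit $e$ and $\mu$ from the terminology. Notions which depend on $\mu$ are extended to compositions by sorting the parts.

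Let $\eps_1,\eps_2,\dots$ be the unit vectors, and set $\omega_h=\eps_1+\dots+\eps_h$ and $\lambda_{\le u}=\lambda_1+\dots+\lambda_u$. Let $\Pi(\lambda)$ be the set of compositions which, once sorted, are dominated by~$\lambda$. By the Gale--Ryser theorem, $\Pi(\lambda+\rho)=\Pi(\lambda)+\Pi(\rho)$. A partition $\alpha$ is \textbf{restricted} if $\alpha_i-\alpha_{i+1}<e$ for all~$i$. Every partition can be written uniquely as $\alpha+e\chi$, with $\alpha$ restricted and $\chi$ a partition.

\subsection{Quantum general linear groups}
We identify modules for the $q$-Schur algebras with polynomial modules for the quantum general linear group $G$ of sufficiently large degree \cite{DD,D:std,D:book}. The coordinate algebra $\C[G]$ has no zero divisors. The induced module $\nabla^\lambda=\ind_B^G\lambda\subseteq\C[G]$ has socle $L^\lambda$ and the same character as $\Delta^\lambda$, and multiplication gives a homomorphism $\nabla^\lambda\otimes\nabla^\rho\to\nabla^{\lambda+\rho}$. Let $V^\chi$ be the Frobenius twist of the irreducible module of highest weight $\chi$ for the complex general linear group. We use the following known results.

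\begin{Theorem}\label{known}
Let $\alpha$ be a restricted partition.
\begin{enumerate}
\item $L^{\alpha+e\chi}\cong L^\alpha\otimes V^\chi$ for every dominant weight $\chi$.
\item The set of weights of $L^\alpha$ is $\Pi(\alpha)$.
\item If $d_{\lambda\sigma}\ne0$ then $\lambda\gedom\sigma$, and $\lambda$ and $\sigma$ have the same core.
\item If $\lambda$ and $\sigma$ agree in their first row, in their first column, or in all rows below a given row, then deleting these does not change $d_{\lambda\sigma}$.
\item If $\sigma$ is horizontal then $d_{\lambda\sigma}=0$ for all $\lambda\ne\sigma$.
\end{enumerate}
\end{Theorem}

For (a) and (d) see \cite[3.2(5) and \S4.2]{D:book}, for (c) see~\cite{JM}, and for (e) see \cite[\S3.4]{MS} or \cite[Corollary~2.15]{DG}. Part~(b) is the $q$-analogue of the Premet--Suprunenko theorem~\cite{BK}; see also~\cite{KT}. It is stated there in positive characteristic, and it follows over $\C$ by modular reduction. By (a) and~(b),
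\begin{equation}\label{visible}
\alpha+e\chi\text{ is $\mu$-visible if and only if }\mu\in\Pi(\alpha)+e\Pi(\chi).
\end{equation}
In particular, visibility is preserved if $\chi$, or the restricted partition $\alpha$, is made more dominant.

\begin{Lemma}\label{translation}
Let $\chi$ be a partition. If $d_{\lambda\sigma}\ne0$ then $d_{\lambda+e\chi,\sigma+e\chi}\ne0$. Consequently, if $\lambda\approx_\mu\rho$ and $\eta\in\Pi(\chi)$ then $\lambda+e\chi\approx_{\mu+e\eta}\rho+e\chi$.
\end{Lemma}

\begin{proof}
Write $\sigma=\alpha+e\psi$, with $\alpha$ restricted. By Theorem~\ref{known}(a), $[X:L^{\alpha+e\psi}]=[X\otimes(V^\psi)^*:L^\alpha]$ for any finite dimensional module~$X$. So this number is non-zero if and only if there is a non-zero map $Q\otimes V^\psi\to X$, for some finite dimensional module $Q$ with simple head $L^\alpha$.

Choose such a map $\theta$ for $X=\nabla^\lambda$, and let $v_\psi$ and $v_\chi$ be highest weight vectors. As $V^\psi$ is simple, $\theta(x\otimes v_\psi)\ne0$ for some $x\in Q$. The composite
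$$Q\otimes V^{\psi+\chi}\longrightarrow Q\otimes V^\psi\otimes V^\chi\longrightarrow\nabla^\lambda\otimes\nabla^{e\chi}\longrightarrow\nabla^{\lambda+e\chi}$$
sends $x\otimes v_{\psi+\chi}$ to the product $\theta(x\otimes v_\psi)v_\chi$, which is non-zero. This proves the first statement. The second follows from \eqref{visible}.
\end{proof}

\subsection{Ladder sequences and cores}
The \textbf{ladder number} of the node in row $i$ and column $c$ is $c+i(e-1)$. The \textbf{ladder sequence} $y=y(\lambda)$ is given by $y_i=\lambda_i+i(e-1)$, so that
$$\lambda_i-\lambda_{i+1}=e-1-(y_{i+1}-y_i).$$
Thus $\lambda$ is a partition when $y_{i+1}<y_i+e$ for all $i$, and it is restricted when, in addition, $y$ is weakly increasing. The beta numbers, or beads, of $\lambda$ are $\beta_i(\lambda)=\lambda_i-i=y_i-ie$.

A \textbf{rearrangement} of $\lambda$ is a partition whose ladder sequence is a permutation of $y(\lambda)$; equivalently, its nodes have the same multiset of ladder numbers. Sorting $y(\lambda)$ gives the unique restricted rearrangement $\lambda^R$. With our conventions James's regularisation theorem reads as follows.

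\begin{Theorem}[{James \cite[Theorem 6.21]{James}}]\label{James}
For any partition $\lambda$ we have $d_{\lambda\lambda^R}=1$. If $\alpha$ is restricted and $d_{\lambda\alpha}\ne0$ then $\lambda^R\gedom\alpha$.
\end{Theorem}

Let $\kappa$ be a core. After subtracting $y_1(\kappa)$ from every entry, its ladder sequence has the form $(0^j,g,\dots)$, where $j\ge1$ and $0<g<e$. We keep this meaning of $j$ and $g$ throughout. The later entries are at least $e$, because $\beta_j(\kappa)-e$ is a bead of~$\kappa$. Hence
$$\kappa^+=\kappa+g\eps_j+(e-g)\eps_{j+1},$$
whose sequence is $(0^{j-1},g,e,\dots)$, is the restricted rearrangement of $\kappa+e\omega_1$.

Suppose that $\lambda$ has core $\kappa$. Let $m(\lambda)$ be the last row in which $\lambda$ and $\kappa$ differ, with $m(\kappa)=0$. For $l\ge m(\lambda)$ the first $l$ entries of $y(\lambda)$ and $y(\kappa)$ have the same residues modulo $e$, up to order. It follows that $\lambda$ is horizontal if and only if $m(\lambda)\le j$. Otherwise we call $\lambda$ \textbf{deep}. A partition with core $\kappa$ which is dominated by a deep one is deep, and so is any partition whose restricted part is not a core.

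\begin{Lemma}\label{deep}
Suppose that $\lambda$ has core $\kappa$ and $e$-weight $w$, and let $y=y(\lambda)$.
\begin{enumerate}
\item If $l\ge m(\lambda)$ and $y_1\equiv\dots\equiv y_l\pmod e$ then $\lambda$ is horizontal.
\item If $y_1,\dots,y_l$ are not all congruent modulo $e$, and each of them is at least $y_1(\kappa)+e$, then $\lambda$ is deep.
\item If $\lambda$ is deep then $\kappa^++e(w-1)\omega_1\gedom\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) the hypothesis forces $l\le j$. For (b), a horizontal partition has $y_1\equiv\dots\equiv y_j$ and $y_{j+1}=y_1(\kappa)+g$. For (c), build $\lambda$ from $\kappa$ by adding rim $e$-hooks, and consider the first hook which meets a row below row~$j$. It moves a bead to a position which is at most $\beta_{j+1}(\kappa)+e=\beta_j(\kappa)+g$. So it has no nodes above row $j$ and at most $g$ nodes in row~$j$. Hence $\sum_{i>u}\lambda_i\ge\sum_{i>u}\kappa^+_i$ for all $u\ge1$.
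\end{proof}

Let $\alpha\ne\kappa$ be a restricted partition with core $\kappa$. Set $y=y(\alpha)$, $m=m(\alpha)$ and $z=y_m(\kappa)$. Then
\begin{equation}\label{room}
z<y_m\le y_{m+1}<z+e .
\end{equation}
We call $\alpha$ a \textbf{top} partition if $y_m\le y_1+e$, and we also count the cores as top partitions. If $\alpha\ne\kappa$ is top then comparing residues shows that $z$ is one of $y_1,\dots,y_{m-1}$. In particular, $(y_m,y_1,\dots,y_{m-1},y_{m+1},\dots)$ is then the ladder sequence of a partition.

\begin{Lemma}\label{top}
There is at most one top partition with a given core and size. If $\alpha$ is restricted and not top then there is a restricted partition $\alpha'\gdom\alpha$ such that $L^\alpha$ and $L^{\alpha'}$ are composition factors of a common Weyl module.
\end{Lemma}

\begin{proof}
The ladder sequence of a top partition is obtained from $y(\kappa)$ by raising each entry less than $y_m$, by a multiple of $e$, into the interval $[y_m-e,y_m]$ and then sorting. A larger value of $y_m$ makes every entry weakly larger. For fixed $y_m$ the only freedom is the number of entries raised to $y_m$. So the size determines the partition.

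Suppose that the second statement fails for $\alpha$. By Theorem~\ref{James}, $d_{\lambda\alpha}\ne0$ if and only if $\lambda$ is a rearrangement of $\alpha$. For any partition $\tau$ the module $\Delta^\tau\otimes V^{\omega_1}$ has no restricted composition factors. Therefore, by the Murnaghan--Nakayama rule,
\begin{equation}\label{MN}
\sum_H(-1)^{\leg H}d_{\tau\cup H,\alpha}=0,
\end{equation}
where $H$ runs over the rim $e$-hooks which can be added to $\tau$. All of the hooks which contribute have the same set $X$ of ladder numbers. From the foot of $H$ to its hand the ladder numbers change in steps of $1$ and $1-e$, and the step from the hand back to the foot is $1+(\leg H-1)e$. So the number of $x\in X$ with $x+1-e\in X$ is $\max(\leg H,1)$. In particular, if one contributing hook has leg length at least $2$ then they all have the same leg length. This contradicts \eqref{MN}, so no rearrangement of $\alpha$ has a removable rim $e$-hook of leg length at least~$2$.

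First suppose that $y_{m-1}<z$. Let $i<m$ be maximal with $y_i\equiv z\pmod e$, and let $l$ be maximal with $y_l<y_i+e$. Then $i<l<m$ and $y_{l+1}>y_i+e$. Consider the rearrangement with sequence
$$(y_{i+1},\dots,y_{l-1},y_1,\dots,y_i,y_l,y_{l+1},\dots),$$
and let $\beta_1,\beta_2,\dots$ be its beads. The position $\beta_{l-1}-e$ is less than $\beta_{l+1}$. It is congruent to $\beta_m(\kappa)$ and greater than $\beta_m(\kappa)-e$, so it is greater than $\beta_{m+1}$. It is not congruent to any of $\beta_l,\dots,\beta_m$. Hence it is vacant, and it gives a removable hook of leg length at least $2$. This is a contradiction.

Now suppose that $y_{m-1}\ge z$, and set $a=y_m-e>y_1$. By \eqref{room}, replacing $y_m$ with $a$ and sorting gives the sequence of a restricted partition $\tau$. Let $b$ be the entry which follows the last $a$ in $y(\tau)$. Replacing this pair $(a,b)$ with $(b,a+e)$ adds a hook of leg length $1$ and gives a rearrangement of $\alpha$. By \eqref{MN}, a hook of leg length $0$ with the same ladder numbers $a+1,\dots,a+e$ can be added to $\tau$. It would replace an entry $a$ of $y(\tau)$ with $a+e$. As this entry is not the first one, the result is not a partition. This is again a contradiction.
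\end{proof}

\begin{Lemma}\label{Pieri}
Suppose that $\alpha$ is top, $2\le l\le m=m(\alpha)$, and $y_1=\dots=y_{l-1}=y_m-e$. Then $L^{\alpha+e\omega_l}$ and $L^{\alpha+e\omega_1+e\omega_{l-1}}$ are composition factors of a common Weyl module.
\end{Lemma}

\begin{proof}
Let $\tau$ have ladder sequence $(y_m,y_1,\dots,y_{m-1},y_{m+1},\dots)$ and set $\lambda=\tau+e\omega_l$. Then $d_{\lambda,\alpha+e\omega_l}\ne0$ by Theorem~\ref{James} and Lemma~\ref{translation}. The partitions $\lambda$ and $\alpha+e\omega_1+e\omega_{l-1}$ agree in their first $l-1$ rows. After deleting these rows the second partition is the restricted rearrangement of the first, so Theorem~\ref{James} applies again.
\end{proof}

\subsection{Removing columns}
This subsection supplies the inductive step for the Main Theorem.

\begin{Definition}
A partition $\lambda\gedom\mu$ is \textbf{$h$-reducible} if $\lambda-e\omega_h$ is a partition and $\mu\in\Pi(\lambda-e\omega_h)+e\Pi(\omega_h)$.
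\end{Definition}

For $u\ge1$ consider the inequality
\begin{equation}\label{Iu}
\mu_2+\dots+\mu_{u+1}\le\lambda_{\le u}-e .
\end{equation}
If $\lambda\gedom\mu$, $\lambda_1-\lambda_2\ge e$ and \eqref{Iu} holds for all $u$, then $\mu-e\omega_1\in\Pi(\lambda-e\omega_1)$, so $\lambda$ is $1$-reducible. Conversely, an $h$-reducible partition satisfies \eqref{Iu} for all $u\ge h$. To see this, omit one of the $h$ parts of $\mu$ from which $e$ is subtracted, and add up the $u$ largest remaining parts.

\begin{Lemma}\label{two}
Suppose that $\zeta\in\Pi(\lambda)$, that $\zeta_1,\zeta_2\ge\lambda_2$ and that $0\le b\le\lambda_2-\lambda_3$. Then $\zeta-b\omega_2\in\Pi(\lambda-b\omega_2)$.
\end{Lemma}

\begin{proof}
Let $T$ be a set of $t$ indices which omits $a$ of the indices $1$ and $2$. Adjoining these shows that $\sum_{i\in T}\zeta_i\le\lambda_{\le t+a}-a\lambda_2$. This is at most $\lambda_{\le t}-ab$ if $t\ge2$, and it is at most $\lambda_1-(a-1)b$ if $t=1$. These are the required inequalities.
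\end{proof}

\begin{Proposition}\label{exit}
Let $\sigma\gedom\mu$ have ladder sequence $y$, let $m\ge3$, and suppose that
\begin{enumerate}
\item $y_1\le\dots\le y_m\le y_1+e$ and $y_1<y_m$;
\item either $y_{m+1}<y_m$, or $m\ge4$ and $y_{m+1}<y^*+e$, where $y^*$ is the largest of $y_1,\dots,y_{m-1}$ which is less than $y_m$; and
\item $\sigma$ satisfies \eqref{Iu} for all $u\ge m$.
\end{enumerate}
Then permuting $y_1,\dots,y_m$ gives a $1$-reducible or $2$-reducible partition $\lambda$ with $d_{\lambda\sigma}\ne0$.
\end{Proposition}

\begin{proof}
By (b), a permutation $(y'_1,\dots,y'_m)$ gives a partition provided that $y'_{i+1}<y'_i+e$ for $i<m$, and $y'_m\ge y^*$. The last condition is not needed when $m=3$. These conditions hold for each permutation used below, and the resulting partitions all dominate $\sigma$.

Let $\tau$ be given by $(y_m,y_1,\dots,y_{m-1})$, and let $F$ be the set of $u$ for which $\tau$ violates \eqref{Iu}. If $F=\emptyset$ then take $\lambda=\tau$. If $u\in F$ then $u<m$, and we set
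$$a=y_{u+1}-y_u,\quad b=y_m-y_{u+1},\quad N=\sum_{i\le u}(\sigma_i-\sigma_u),\quad x_i=\sigma_u-\mu_i .$$
As $\tau_{\le u}=\sigma_{\le u}+a+b$, the failure of \eqref{Iu} and the inequality $\mu_{\le u+1}\le\sigma_{\le u+1}$ become
\begin{equation}\label{fail}
x_2+\dots+x_{u+1}+N+a+b\le e-1\le x_1+\dots+x_{u+1}+N+a .
\end{equation}
In particular, $0\le b\le x_1\le x_2\le\cdots$.

\smallskip\noindent\textit{Case 1: $1\in F$.}
Taking $u=1$ in \eqref{fail} gives $y_m-y_1<e$ and $\mu_2\ge\sigma_2+b$. Define $\lambda$ by $(y_1,y_m,y_2,\dots,y_{m-1})$ if $b>0$, and by $(y_m,y_m,y_1,\dots,y_{m-2})$ if $b=0$. Then $\lambda_2=\sigma_2+b$ and $\lambda_2-\lambda_3\ge e$, so $\lambda$ is $2$-reducible by Lemma~\ref{two}.

\smallskip\noindent\textit{Case 2: $F$ contains some $u\ge3$.}
By (a), $N\ge\sigma_{u-2}-\sigma_u\ge e-2+a+b$. So \eqref{fail} forces $a=b=0$, $x_1=\dots=x_u=0$ and $x_{u+1}=e-1-N$. In particular, $\mu_{\le u+1}=\sigma_{\le u+1}$, so it is enough to work with the first $u+1$ rows. Since $\sigma_{u-i}-\sigma_u\ge i(e-1)-e$, the condition $N\le e-1$ leaves only the three possibilities below. In the table we subtract $y_1$ from the ladder sequences and $\sigma_u$ from the parts.
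$$\begin{array}{c|ccc}
&u=3&u=3,\ f\in\{1,2\},\ f<e&u=4,\ e=2\\\midrule
y(\sigma)&(0,0,e-1,e-1)&(0,f,e,e)&(0,0,1,2,2)\\
\mu&(0,0,0,0)&(0,0,0,f-2)&(0,0,0,0,0)\\
y(\lambda)&(e-1,0,e-1,0)&(e,e,0,f)&(2,2,0,0,1)\\
h&1&2&2\\
\lambda-e\omega_h&(e-2,0,0,2-2e)&(e-2,-1,-e,f+1-2e)&(1,0,-1,-2,-2)
\end{array}$$
In each column the last entry dominates the sorted form of $\mu-e\omega_h$. So the partition $\lambda$ defined by the table is $h$-reducible.

\smallskip\noindent\textit{Case 3: $F=\{2\}$.}
Suppose first that $b>0$, or that $m=3$ and $a>0$. Define $\lambda$ by interchanging $y_1$ and $y_2$ in $y(\tau)$. This changes only the second partial sum, and
$$\lambda_{\le2}-e=2\sigma_2+a+b-1\ge2\sigma_2\ge\mu_2+\mu_3 .$$
As $y_m>y_2$, the partition $\lambda$ is $1$-reducible.

Otherwise $b=0$ and $y_{m-1}=y_m$, and we define $\lambda$ by $(y_m,y_m,y_1,\dots,y_{m-2})$. After subtracting $\sigma_2$ from all parts we have $\mu_i=-x_i$ and, using (b) when $m=3$,
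$$\lambda_1=a+e-1,\qquad\lambda_2=a,\qquad\lambda_3=N+2-2e,\qquad\lambda_4\le2-2e.$$
We claim that $N+2x_2\le2e-4$. For $e\ge3$ this follows from \eqref{fail}. For $e=2$ it can fail only if $N=1$ and $a=0$, which would give $y_1=y_m$. Therefore
$$\mu_2\ge\lambda_4+e\qquad\text{and}\qquad 2\mu_2\ge\lambda_3+\lambda_4+2e.$$
Adjoining the indices $1$ and $2$, as in Lemma~\ref{two}, now gives the inequalities for $\mu-e\omega_2\in\Pi(\lambda-e\omega_2)$ for all sets of at least three indices, and for the pairs disjoint from $\{1,2\}$. The only others which do not follow from $\lambda\gedom\mu$ are $\mu_3\le a-1$ and $\mu_1+\mu_3\le2a-1$. These hold because $\mu_1\le0$ and, since $1\notin F$, $\mu_2\le a-1$. So $\lambda$ is $2$-reducible.

\smallskip
It remains to show that $d_{\lambda\sigma}\ne0$. Delete the rows below row $m$, and then the first $\lambda_m$ columns. If $\sigma_m-\lambda_m<e$ then $\sigma$ becomes restricted and Theorem~\ref{James} applies. The only exception is when $m=3$, $y_3=y_1+e$ and $\lambda$ is given by $(y_3,y_2,y_1)$. Up to a shift, $\lambda$ then has beta numbers $(3e,e+f,0)$, where $f=y_2-y_1$. In three rows the Jantzen sum formula~\cite{JM} for $\Delta^\lambda$ is the sum of the two Weyl modules with beta numbers $(2e+f,2e,0)$ and $(3e,e,f)$. The second of these is $\Delta^\tau$, and $d_{\tau\sigma}\ne0$ by the previous argument. Hence $d_{\lambda\sigma}\ne0$.
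\end{proof}

\subsection{The first two rows}
We now explain the role of the tight partitions. In this subsection fix $\nu\gedom\mu$ and write
$$d=\nu_1-\nu_2=e\lfloor d/e\rfloor+c-1,\qquad\nu^-=\nu-c\eps_1+c\eps_2,\qquad\eta_i=\lfloor\max(\mu_i-\nu_2,0)/e\rfloor .$$
Thus $1\le c\le e$, and $\nu$ is tight when $|\eta|=\lfloor d/e\rfloor$. Let $\pi=\nu-d\omega_1$, and let $Y$ be the non-empty set of compositions $\zeta$ of $d$ such that $\mu-\zeta\in\Pi(\pi)$. If $\zeta\in Y$ then $\zeta_i\ge\max(\mu_i-\nu_2,0)\ge e\eta_i$ for all $i$. Consequently,
\begin{equation}\label{eta}
\mu-e\eta\in\Pi(\nu-e|\eta|\omega_1).
\end{equation}

\begin{Lemma}\label{link}
Suppose that $c<e$ and that $\nu$ is not tight. Then $\nu^-$ is a partition which dominates $\mu$, and $\nu^-\approx_\mu\nu$.
\end{Lemma}

\begin{proof}
Write $\bar\zeta_i$ for the remainder of $\zeta_i$ modulo $e$. We first find $\zeta\in Y$ with $\sum_i\bar\zeta_i\ge c$. If $\zeta\in Y$ does not have this property then $\sum_i\lfloor\zeta_i/e\rfloor=\lfloor d/e\rfloor$, so $\lfloor\zeta_i/e\rfloor>\eta_i$ for some~$i$. Now $\mu-\zeta$ is a sum of $\nu_2$ vectors of zeros and ones, one for each column of $\pi$. As long as $\zeta_i>\max(\mu_i-\nu_2,0)$, one of these vectors has $i$th entry zero, and moving one of its ones to position $i$ gives an element of $Y$ with $\zeta_i$ smaller by~$1$. Repeating this, we reach an element with $\bar\zeta_i=e-1\ge c$. In particular, $d\ge e+c-1\ge2c$, so $\nu^-$ is a partition.

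We use the simplest Carter--Payne homomorphism~\cite{CP}. Let $P\supset B$ be the parabolic subgroup belonging to the first simple root. By the representation theory of quantum $\mathrm{GL}_2$ there is a non-zero map $\ind_B^P(d)\to\ind_B^P(d-c,c)$. Induce this map to $G$, both before and after tensoring with the one dimensional $P$-module $\pi$. This gives homomorphisms $\theta_0\colon\nabla^{(d)}\to\nabla^{(d-c,c)}$ and $\theta\colon\nabla^\nu\to\nabla^{\nu^-}$ such that $\theta_0\ne0$ and $\theta(vv')=\theta_0(v)v'$, for $v\in\nabla^{(d)}$ and $v'\in\nabla^\pi$.

Let $E$ be the natural module. Then $\nabla^{(d)}=S^dE$ and $\nabla^{(d-c,c)}\subseteq S^{d-c}E\otimes S^cE$. The space of homomorphisms $S^dE\to S^{d-c}E\otimes S^cE$ is one dimensional \cite[2.1(8)]{D:book}, so $\theta_0$ is a non-zero multiple of comultiplication. The coefficient of $x^{\zeta-\xi}\otimes x^\xi$ in the image of the monomial $x^\zeta$ is therefore a non-zero multiple of the product of Gaussian binomials $\prod_i\binom{\zeta_i}{\xi_i}_q$. This product is non-zero if $\xi_i\le\bar\zeta_i$ for all $i$, and there is such a composition $\xi$ of $c$. So $\theta_0(x^\zeta)\ne0$.

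Taking $v'\ne0$ of weight $\mu-\zeta$ shows that $\mu$ is a weight of the image of $\theta$. Hence $\nabla^\nu$ and $\nabla^{\nu^-}$ have a common visible composition factor.
\end{proof}

\begin{Lemma}\label{cuts}
Suppose that $\nu$ is a cut for $\kappa$, and that $\lambda\approx_\mu\rho$ have core $\kappa$. Then $\lambda_2\le\nu_2$ if and only if $\rho_2\le\nu_2$.
\end{Lemma}

\begin{proof}
Set $\mu^*=\mu+e\sum_{i\ge2}\eta_i(\eps_1-\eps_i)$. For any $\lambda\gedom\mu$ with core $\kappa$ we prove:
\begin{itemize}
\item[(i)] if $\lambda_2>\nu_2$ then $\lambda_1<\mu^*_1$;
\item[(ii)] if $\lambda_2\le\nu_2$, $\sigma$ is visible and $d_{\lambda\sigma}\ne0$, then $\sigma_1\ge\mu^*_1$.
\end{itemize}
These suffice. Indeed, suppose that $\sigma$ is visible and $d_{\lambda\sigma}\ne0$. If either $\lambda_2$ or $\sigma_2$ is at most $\nu_2$ then $\lambda_1\ge\sigma_1\ge\mu_1^*$ by (ii), so both are at most $\nu_2$ by (i).

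The beads of $\lambda$ are obtained from those of $\kappa$ by adding non-negative multiples of $e$ with total $|\nu|-|\kappa|$. So there are integers $z_1\ge\beta_1(\lambda)$ and $z_2\ge\beta_2(\lambda)$ which have the same sum as $\beta_1(\nu)$ and $\beta_2(\nu)$, and the same residues up to order. If $\lambda_2>\nu_2$ then $z_2\ge\beta_2(\nu)+c$, and hence $\lambda_1\le\nu_1-c$. In particular $d\ge c$, so $d\ge e$ and $\eta_1>0$. Therefore $\mu^*_1\ge\nu_2+e|\eta|=\nu_1-c+1$, which proves (i).

Suppose that $\lambda_2\le\nu_2$. A semistandard $\lambda$-tableau of type $\mu$ has at least $e\eta_i$ entries equal to $i$ in its first row. For each $i\ge2$ change $e\eta_i$ of these to $1$, and sort the row. This map is injective, so $K_{\lambda\mu}\le K_{\lambda\mu^*}$.

On the other hand, the multiplicity of $\mu^*$ in any $G$-module is at most that of $\mu$. By symmetry and restriction, it is enough to compare the weights $(a+e,b-e)$ and $(a,b)$, with $a\ge b$, in a simple module for quantum $\mathrm{GL}_2$. There the claim is immediate from Theorem~\ref{known}(a). It follows that $\mu$ and $\mu^*$ have the same multiplicity in every composition factor of $\Delta^\lambda$. So $\mu^*$ is a weight of $L^\sigma$, which proves~(ii).
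\end{proof}

\subsection{The Main Theorem}
If $j\le2$ we call a partition with core $\kappa$ \textbf{terminal} when it agrees with $\kappa^+$ below the second row. If $j\ge3$ we require that it agrees with $\kappa^+$ below the first row.

\begin{Proposition}\label{terminal}
Every deep partition which dominates $\mu$ is $\approx_\mu$-equivalent to a terminal partition.
\end{Proposition}

\begin{proof}
We argue by induction on $r$. Let $C$ be a $\approx_\mu$ class which contains a deep partition, with core $\kappa$ and $e$-weight~$w$.

\smallskip\noindent\textit{Step 1: it is enough to find a deep $h$-reducible partition $\lambda\in C$ with $h\le2$.}
The partition $\lambda-e\omega_h$ is deep unless $j=1$ and $\lambda$ is already terminal. So, by induction and Lemma~\ref{translation}, $C$ contains an $h$-reducible partition $\rho$ such that $\rho-e\omega_h$ is terminal. If $j\le2$ or $h=1$ then $\rho$ is terminal.

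Otherwise $j\ge3$ and $\rho=\kappa^++e(w-3)\omega_1+e\omega_2$. If $w=3$ then $\rho$ and the terminal partition $\kappa^++2e\omega_1$ are both visible, and they are equivalent by Lemma~\ref{Pieri}. If $w>3$ then $\rho_1-\rho_2\ge2e-1$, so $\mu_2\le\lfloor\rho_{\le2}/2\rfloor\le\rho_1-e$. As $\rho$ satisfies \eqref{Iu} for $u\ge2$, it is $1$-reducible and we are back in the case $h=1$.

\smallskip
Now $C$ contains deep visible partitions, because any visible composition factor of a deep Weyl module gives one. Choose one, $\sigma=\alpha+e\chi$, which is maximal under dominance. Then $\alpha$ is top, by Lemmas \ref{top} and~\ref{translation} and \eqref{visible}. Set $y=y(\alpha)$, $m=m(\alpha)$ and $l=\ell(\chi)$. If $l$ is $1$ or $2$ then $\sigma$ is $l$-reducible and Step~1 applies.

\smallskip\noindent\textit{Step 2: the case $l\ge3$.}
Set $\sigma^\circ=\alpha+e\omega_l$ and $\chi^\circ=\chi-\omega_l$. By \eqref{visible}, $\mu\in\mu^\circ+e\Pi(\chi^\circ)$ for some weight $\mu^\circ$ of $L^{\sigma^\circ}$. We work with $\mu^\circ$, and return to $\mu$ by adding $e\chi^\circ$ and using Lemma~\ref{translation}.

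Suppose that $y_l>y_1+e$. Delete the rows of $\sigma^\circ$ below row $l$, and then delete columns until the last part is $e-1$. This gives a restricted partition. Its first $l$ beads are not all congruent and the $e-1$ positions preceding its $l$th bead are vacant, so it differs from its core in row $l$. Hence it is not top. Apply Lemma~\ref{top} and restore the deleted rows and columns. This gives $\sigma'\gdom\sigma^\circ$ such that $L^{\sigma'}$ and $L^{\sigma^\circ}$ occur in a common Weyl module. Either $\sigma'$ is restricted, or $\sigma'=\alpha'+e\omega_l$ with $\alpha'\gdom\alpha$ restricted. In both cases $\sigma'$ is $\mu^\circ$-visible and its restricted part is not a core. So $\sigma'+e\chi^\circ$ contradicts the choice of $\sigma$.

Suppose that $y_1<y_l\le y_1+e$. Since $\sigma^\circ$ is $l$-reducible for $\mu^\circ$, Proposition~\ref{exit} applies to its first $l$ rows and gives a partition $\lambda^\circ$. Then $\lambda^\circ+e\chi^\circ$ lies in $C$, it is $1$-reducible or $2$-reducible for $\mu$, and it is deep by Lemma~\ref{deep}(b). So Step~1 applies.

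Finally, suppose that $y_1=y_l$. As $\sigma$ is deep, Lemma~\ref{deep}(a) shows that $m>l$ and $y_m>y_1$. If $y_m=y_1+e$ then, by Lemma~\ref{Pieri}, $C$ contains the deep visible partition $\sigma+e\eps_1-e\eps_l$, contrary to the choice of $\sigma$. So $y_m<y_1+e$. Let $\alpha^\dagger\gedom\alpha$ be the rearrangement with sequence
$$(y_1,\dots,y_{l-1},y_m,y_l,\dots,y_{m-1},y_{m+1},\dots).$$
Proposition~\ref{exit} applies to the first $l$ rows of $\alpha^\dagger+e\omega_l$ and gives a partition $\lambda^\circ$. As $y_m-y_1<e$, the sequence $\lambda^\circ-e\omega_l$ is a partition, and it is a rearrangement of $\alpha$. So $d_{\lambda^\circ\sigma^\circ}\ne0$ by Theorem~\ref{James} and Lemma~\ref{translation}, and we finish as in the last paragraph.

\smallskip\noindent\textit{Step 3: the case $l=0$.}
Here $\sigma=\alpha$ and $m>j$. If $m=2$ then $\alpha$ is terminal. If $m=3$ and $j=2$ then $y_3=y_1(\kappa)+e$, by \eqref{room} and comparing residues, so again $\alpha$ is terminal. If $m=3$ and $j=1$ then $\{y_1,y_2\}=\{y',z\}$, where $z=y_3(\kappa)$. The rearrangement with sequence $(y_3,y',z,y_4,\dots)$ is then terminal, and it lies in $C$ by Theorem~\ref{James}.

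So let $m\ge4$. Suppose that every visible partition with core $\kappa$ is restricted. By Lemma~\ref{top} they are all equivalent, so $C$ contains every partition with core $\kappa$ which dominates $\mu$. By Lemma~\ref{deep}(c), one of these is terminal.

Otherwise \eqref{visible} shows that $\gamma=\kappa+ew\omega_1$ is $1$-reducible. Since $\alpha_{\le u}=\gamma_{\le u}$ for $u\ge m$, the partition $\alpha$ satisfies \eqref{Iu} for $u\ge m$. In view of \eqref{room}, Proposition~\ref{exit} gives an $h$-reducible rearrangement $\lambda\in C$ with $h\le2$. If $\lambda$ is deep then Step~1 applies. If $\lambda$ is horizontal then $\lambda=\kappa+e\omega_h$, because the first $j+1$ entries of $y(\lambda)$ differ by at most $e$. Thus $w=h\le2$. The terminal partition $\kappa^++e(w-1)\omega_1$ is then a rearrangement of $\alpha$, so it lies in~$C$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
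By Proposition~\ref{reduction} and Lemma~\ref{linkage}, it is enough to show that $\approx_\mu$ and $\sim_{e,\mu}$ coincide over $\C$, for every $e\ge2$.

Let $\lambda\gedom\mu$ be horizontal. By Theorem~\ref{known}(a), the right hand side of \eqref{isolated} is the dimension of the $\mu$-weight space of $L^\lambda$. So $\lambda$ is isolated if and only if $L^\lambda$ is the only visible composition factor of $\Delta^\lambda$. By Theorem~\ref{known}(e), an isolated partition forms a $\approx_\mu$ class on its own, and every other partition is equivalent to a deep one. Together with Theorem~\ref{known}(c) and Lemma~\ref{cuts}, this shows that $\lambda\approx_\mu\rho$ implies $\lambda\sim_{e,\mu}\rho$.

Conversely, suppose that $\lambda\sim_{e,\mu}\rho$ and $\lambda\ne\rho$. By Proposition~\ref{terminal} and Lemma~\ref{cuts} we may replace them with terminal partitions which have the same value of $\cut_{e,\mu}$. If $j\ge3$ these are equal. If $j\le2$ then the first two beads of a terminal partition have two fixed distinct residues. So the terminal partitions of $r$ form a chain in which $\nu$ is followed by $\nu^-$, and $\cut_{e,\mu}$ is monotonic along this chain. Thus it is enough to prove that $\nu\approx_\mu\nu^-$ whenever $\nu$ is terminal, $\nu^-\gedom\mu$, and no cut for $\kappa$ has second part $\nu_2$.

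By Lemma~\ref{link} we may assume that $\nu$ is tight. Then $j=2$, since otherwise $\nu$ is a cut. If $c=g$ then $\nu+(e-g)(\eps_1-\eps_3)$ is tight, and it is a cut when $y_2(\nu)\equiv y_1(\kappa)\pmod e$. As this congruence implies that $c=g$, it cannot hold. Hence $\nu=\kappa^++e\chi$ for a partition $\chi=(\chi_1,\chi_2)$, and $|\eta|=\chi_1-\chi_2$.

Since $\nu^-$ is a partition, $d\ge e$ and so $\eta_1>0$. If $\eta_2=0$ then $\mu_1\ge\nu_1-c+1$, contradicting $\nu^-\gedom\mu$. So $\eta_2>0$, and the first two entries of $\mu-e\eta$ are at least $\nu_2$. By \eqref{eta} and Lemma~\ref{two},
$$\mu-e(\eta+\chi_2\omega_2)\in\Pi(\kappa^+).$$
As $\eta+\chi_2\omega_2\in\Pi(\chi_1-1,\chi_2+1)$, both $\nu$ and $\nu'=\kappa^++e(\chi_1-1,\chi_2+1)$ are visible. By Lemma~\ref{Pieri}, with $\alpha=\kappa^+$ and $l=2$, and Lemma~\ref{translation}, their simple modules occur in a common Weyl module. Finally, $\nu'=(\nu^-)^-$, so $d_{\nu^-\nu'}=1$ by the two row case and Theorem~\ref{known}(d). Hence $\nu\approx_\mu\nu'\approx_\mu\nu^-$.
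\end{proof}

\begin{Example}
Let $(e,p)=(2,0)$ and $\mu=(5,2,2)$. Seven partitions with core $(1)$ dominate $\mu$, and the cuts are $(9)$ and $(5,4)$. The horizontal partitions are the following.
$$\begin{array}{l|ccc}
\lambda&(9)&(7,2)&(5,4)\\\midrule
K_{\lambda\mu}&1&3&1\\
\text{right hand side of \eqref{isolated}}&1&2&1
\end{array}$$
So $\Hec_\mu$ has three blocks with this core: $\{(9)\}$, $\{(5,4)\}$ and
$$\{(7,2),(7,1,1),(6,2,1),(5,3,1),(5,2,2)\}.$$

Next let $\mu=(4,4,4)$ and $e=3$. The cuts for the empty core are $(11,1)$ and $(6,6)$, and no partition with this core is isolated. If $p=0$ there are two blocks with empty core, one of which is $\{(12),(11,1),(10,1,1)\}$. If $p=3$ these two blocks merge, because $(12)\sim_{9,\mu}(8,4)$.
\end{Example}

\subsection{Cosaturated sets}
We end by returning to the setting of~\cite{MS}. Let $k$ and $q$ be arbitrary and let $\Lambda$ be cosaturated. For $s\in\PP$ say that $\lambda\in\Lambda$ is \textbf{$s$-movable} if it dominates a partition in $\Lambda$ which has the same $s$-core and is not $s$-horizontal. An \textbf{$s$-move} replaces an $s$-movable partition, with $s$-core $\kappa$ and $s$-weight $w$, by $\kappa+sw\omega_1$.

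\begin{Corollary}\label{cosaturated}
Suppose that $\Lambda$ is cosaturated and $\lambda\in\Lambda$. Applying $s$-moves, for $s\in\PP$, until no further change is possible gives a partition $\hat\lambda$ which is independent of the choices made. Two partitions $\lambda,\rho\in\Lambda$ lie in the same block of $\Sch_{k,q}(\Lambda)$ if and only if $\hat\lambda=\hat\rho$.
\end{Corollary}

\begin{proof}
First let $k=\C$. Every partition $\sigma$ is $\sigma$-visible, so $\lambda,\sigma\in\Lambda$ lie in the same block whenever $d_{\lambda\sigma}\ne0$. A partition which is not $e$-movable forms a block on its own, by Theorem~\ref{known}(e). We claim that an $e$-movable partition $\lambda$ lies in the block of $\gamma=\kappa+ew\omega_1$.

If $\lambda$ is deep then its block contains a terminal partition, by Proposition~\ref{terminal} with $\mu=\lambda$. Consecutive terminal partitions satisfy $d_{\nu\nu^-}=1$, and $d_{\gamma,\kappa^++e(w-1)\omega_1}\ne0$ by Theorem~\ref{James} and Lemma~\ref{translation}. So the claim holds in this case. If $\lambda=\kappa+e\chi$ is horizontal then set $l=\ell(\chi)$ and $\sigma=\kappa^++e(\chi-\eps_l)$. By Lemma~\ref{deep}(c), $\sigma$ dominates every deep partition with core $\kappa$ which is dominated by $\lambda$, so $\sigma\in\Lambda$. Deleting the first $l-1$ rows shows, as for $\gamma$, that $d_{\lambda\sigma}\ne0$. As $\sigma$ is deep, the claim follows.

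By Proposition~\ref{reduction}, for any $k$ the blocks are therefore the classes of the equivalence relation generated by the moves. Suppose that $\lambda$ is both $s$-movable and $s'$-movable, with $s<s'$. As $s$ divides $s'$, the $s'$-move gives a partition which dominates $\lambda$ and has the same $s$-core. This partition is $s$-movable, and its $s$-move has the same result as that of $\lambda$. Induction on dominance now shows that $\hat\lambda$ is well defined, and the result follows.
\end{proof}

\begin{Example}\label{counter}
Let $(e,p)=(2,0)$ and consider the cosaturated set
$$\Lambda=\{(9),(8,1),(7,2),(7,1,1),(6,3),(5,4)\}.$$
The partitions $(9)$, $(7,1,1)$ and $(5,4)$ have core $(1)$. In the notation of~\cite{MS} each of them has $\ell_\Lambda=3$ and $s_\Lambda=1$, so the Main Theorem of that paper places them in one block. However, $(5,4)$ is horizontal and minimal in $\Lambda$. Its Weyl module is therefore both projective and simple, and it forms a block on its own. The argument in~\cite{MS} passes through the partition $(5,3,1)$, which does not belong to~$\Lambda$.
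\end{Example}

\end{document}
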